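\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title[A short proof of well-posedness for the one-phase Muskat problem]{A short proof of well-posedness for viscosity solutions of the one-phase Muskat problem}
\author{Claude}
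\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B51, 35D40, 35R09, 35R35, 76D27, 76S05}

\begin{abstract}
Schwab, Tu and Turanova proved that the one-phase Muskat equation has a unique global viscosity solution for every bounded, uniformly continuous initial interface, in every dimension. We give a short, self-contained proof. It uses one estimate for the nonlocal operator, obtained by reading the pressure slightly below the interface, and one Lasry--Lions test function, shared by the subsolution and the supersolution.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Schwab, Tu and Turanova \cite{STT24} on the global well-posedness of the one-phase Muskat problem. The problem models a single fluid that moves through a porous medium under gravity.

Suppose that the fluid lies below the graph of a bounded Lipschitz function $f:\R^d\to\R$, and write
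\[
D_f=\{(x,x_{d+1})\in\R^{d+1}: x_{d+1}<f(x)\},\qquad \Gamma_f=\partial D_f .
\]
By Darcy's law the velocity is $-\nabla\Phi_f$, where $\Phi_f\in C^2(D_f)\cap C(\overline{D}_f)$ is the bounded solution of
\begin{equation}\label{eq:Phi}
\Delta\Phi_f=0\ \text{ in } D_f,\qquad \Phi_f(x,f(x))=f(x)\ \text{ for } x\in\R^d .
\end{equation}
If $f$ is $C^{1,\gamma}$ near $x$, the vertical speed of the interface above $x$ is
\begin{equation}\label{eq:M}
M(f,x)=-N(x)\cdot\nabla\Phi_f(x,f(x)),\qquad N(x)=(-\nabla f(x),1).
\end{equation}
In other words $M(f)=-G(f)f$, where $G(f)$ is the Dirichlet-to-Neumann operator of $D_f$. A moving interface therefore satisfies
\begin{equation}\label{eq:Muskat}
\begin{cases}
\partial_t f=M(f) & \text{in } \R^d\times(0,T),\\
f(\cdot,0)=f_0 & \text{on } \R^d .
\end{cases}
\end{equation}
Viscosity solutions of this equation, which are bounded by definition, are recalled in Definition \ref{def:visc}. The following is \cite[Theorem 1.1]{STT24}.

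\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<T\le\infty$ and $f_0\in BUC(\R^d)$. Then \eqref{eq:Muskat} has exactly one viscosity solution $f\in C^0(\R^d\times[0,T))$. Every modulus of continuity of $f_0$ is a modulus of continuity of $f(\cdot,t)$ for all $t\in[0,T)$.
\end{theorem}

\begin{remark}
The proof given here relates to that of \cite{STT24} as follows.
\begin{itemize}
\item The test functions and the notion of solution are the same, but no result of \cite{STT24} is used. We quote two textbook facts, namely the solvability of the Dirichlet problem and the boundary $C^{1,\gamma}$ estimate. Both already enter the definition of $M$.
\item The proof in \cite{STT24} rests on three properties of the operator: it can be evaluated at points of merely punctual regularity, it is locally Lipschitz on $C^{1,\gamma}$, and its dependence on distant values decays (the splitting property). These occupy Sections 3.3--3.5 of that paper. None of them is needed here.
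\item The comparison principle of \cite{STT24} assumes an ordering that is uniform near $t=0$. Lemma \ref{lem:barrier} shows that this is automatic for data in $BUC(\R^d)$. Thus uniqueness holds among all bounded continuous viscosity solutions with $f(\cdot,0)=f_0$.
\end{itemize}
\end{remark}

\subsection{Method of proof}
The first ingredient is a stable form of the global comparison property. For functions that are bounded on $\R^d$ and bounded in $C^{1,\gamma}$ near $x$,
\begin{equation}\label{eq:intro}
f\le g\ \text{ on }\R^d\quad\Longrightarrow\quad M(f,x)\le M(g,x)+C\big(g(x)-f(x)\big)^{\gamma/(1+\gamma)} .
\end{equation}
Indeed, $M(f,x)$ is determined by $\nabla f(x)$ and the vertical derivative of the pressure. Up to an error $O(s^\gamma)$, that derivative is $1/s$ times the pressure at depth $s$, and the pressure is monotone in $f$. Optimizing in $s$ gives \eqref{eq:intro}.

The second ingredient concerns the doubling of variables. At a maximum of the doubled function, the subsolution and the supersolution can be tested with two translates of the \emph{same} $C^{1,1}$ function. The two nonlocal terms then cancel, so the operator is never applied to a rough function. To make the maximum exist on $\R^d$ we subtract a fixed bump with small amplitude $\delta$. By \eqref{eq:intro} this changes the operator by $O(\delta^{\gamma/(1+\gamma)})$, so no information about decay at infinity is required. Existence then follows by Perron's method.

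\subsection{Outline of the paper}
Notation is fixed in Section \ref{sec:notation}, and \eqref{eq:intro} is proved in Section \ref{sec:operator}. Section \ref{sec:visc} contains comparison, existence and the proof of Theorem \ref{thm:main}. Section \ref{sec:discussion} comments on the scope of the argument. The Appendix records the classical facts about harmonic functions that we use.

\subsection{Literature and earlier results}

\subsubsection{The one-phase Muskat problem}
Local well-posedness in Sobolev spaces was proved in \cite{AMS20,NP20}. Dong, Gancedo and Nguyen \cite{DGN23a,DGN23b} constructed unique global viscosity solutions for periodic Lipschitz data when $d=1,2$, and Alazard and Koch \cite{AK23} constructed a semi-flow through an obstacle problem. The proof of Theorem \ref{thm:main} in \cite{STT24} builds on work of Chang-Lara, Guillen and Schwab \cite{CGS19} and of Silvestre \cite{Sil11}. From \cite{CGS19,STT24} we take the idea of working with the pressure and its monotonicity. Schwab, Tu and Turanova have recently treated equations with gradient and source terms \cite{STT26}. We have seen only excerpts of that preprint and make no claim about its proofs.

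\subsubsection{Interposition and Hele-Shaw flows}
Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim03}. Placing a $C^{1,1}$ object between a subsolution and a supersolution is an idea of Ilmanen \cite{Ilm93}. It was applied to nonlocal motions of bounded sets, including Hele-Shaw flows, by Cardaliaguet and Rouy \cite{CR06} and Cardaliaguet and Ley \cite{CL07}, and recently by Turanova and Zhang \cite{TZ26}. These are the closest precedents for our comparison argument. For graphs the interposed function is explicit: it is the regularization of Lasry and Lions \cite{LL86}. Its relation to Ilmanen's lemma is explained by Bernard \cite{Ber10}, whose convexity argument we follow in Lemma \ref{lem:LL}; see also \cite{FZ10}.

\subsubsection{Viscosity techniques}
Doubling of variables and the use of a small bump to attain a supremum go back to the early theory \cite{CEL84}. Perron's method for viscosity solutions is due to Ishii \cite{Ish87}; see also \cite{CIL92}. The contribution of the present paper is the observation that \eqref{eq:intro} is all that these tools require of the Muskat operator.

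\section{Notation}\label{sec:notation}

\begin{itemize}
\item An exponent $\gamma\in(0,1)$ is fixed throughout, and $\alpha=\gamma/(1+\gamma)$.
\item $BUC(\R^d)$ and $C^{0,1}(\R^d)$ consist of the bounded functions that are, respectively, uniformly continuous and Lipschitz. H\"older and Lipschitz norms include the supremum norm.
\item $C^{1,1}_b(\R^n)$ consists of the bounded functions with bounded Lipschitz gradient.
\item $Q=\R^d\times[0,T)$, and points of $Q$ are written $z=(x,t)$ and $w=(y,s)$. A \emph{strip} is a set $\R^d\times I$ with $I\subset(0,T)$ an open interval.
\item $f^*$ and $f_*$ are the upper and lower semicontinuous envelopes of $f$ on $Q$.
\item $\beta(\xi)=|\xi|^2/(1+|\xi|^2)$, for $\xi$ in $\R^d$ or in $\R^{d+1}$.
\end{itemize}

\section{The Muskat operator, $M$, and its properties}\label{sec:operator}

For $x\in\R^d$ and $r,m>0$, let
\[
\K(x,r,m)=\big\{f\in C^{0,1}(\R^d):\ \norm{f}_{L^\infty(\R^d)}\le m,\ \ \norm{f}_{C^{1,\gamma}(B_r(x))}\le m\big\}.
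\]
In this section $C$ denotes constants that depend only on $d,\gamma,r,m$.

\subsection{The basic properties}
For $f\in C^{0,1}(\R^d)$ the \emph{pressure} is
\[
W_f=\Phi_f-x_{d+1}.
\]
It is harmonic in $D_f$ and vanishes on $\Gamma_f$.

\begin{lemma}\label{lem:basic}
Let $f,g\in C^{0,1}(\R^d)$.
\begin{enumerate}[(i)]
\item $0\le W_f(x,f(x)-s)\le s+2\norm{f}_{L^\infty}$ for all $x\in\R^d$ and $s\ge0$.
\item If $f\le g$, then $W_f\le W_g$ in $\overline D_f$.
\item If $c\in\R$ and $f$ is $C^{1,\gamma}$ near $x+y$, then $M(f(\cdot+y)+c,x)=M(f,x+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the maximum principle (Proposition \ref{prop:max}) to $-W_f$ and to $\Phi_f-\sup f$, which are both bounded above. For (ii), apply it to $W_f-W_g=\Phi_f-\Phi_g$, which is bounded in $D_f$ and equals $-W_g\le0$ on $\Gamma_f$. For (iii), note that $\Phi_f(x+y,x_{d+1}-c)+c$ solves \eqref{eq:Phi} for the function $f(\cdot+y)+c$.
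\end{proof}

\begin{lemma}\label{lem:depth}
For $f\in\K(x,r,m)$, let $P_f(s)=W_f(x,f(x)-s)$ and $a_f=P_f'(0)$. Then
\begin{equation}\label{eq:depth}
|a_f|\le C,\qquad |P_f(s)-a_fs|\le Cs^{1+\gamma}\quad\text{for all } s\ge0,
\end{equation}
and
\begin{equation}\label{eq:formula}
M(f,x)=\big(1+|\nabla f(x)|^2\big)a_f-1 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i) and Proposition \ref{prop:schauder}, $W_f$ is $C^{1,\gamma}$ up to the boundary near $(x,f(x))$, and $\norm{P_f}_{C^{1,\gamma}([0,1])}\le C$. This gives \eqref{eq:depth} for $s\le1$. For $s\ge1$ it follows from Lemma \ref{lem:basic}(i). Since $W_f$ vanishes on $\Gamma_f$, its gradient at $(x,f(x))$ is a multiple of $N(x)$. The last component of this gradient is $-a_f$, so it equals $-a_fN(x)$. Inserting $\nabla\Phi_f=\nabla W_f+e_{d+1}$ in \eqref{eq:M} gives \eqref{eq:formula}.
\end{proof}

\subsection{The stable comparison property}
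The next proposition contains every estimate on $M$ that we need.

\begin{proposition}\label{prop:key}
Let $f,g\in\K(x,r,m)$. Then
\begin{enumerate}[(i)]
\item $|M(f,x)|\le C$;
\item if $f\le g$ on $\R^d$, then $M(f,x)\le M(g,x)+C\big(g(x)-f(x)\big)^\alpha$;
\item $|M(f,x)-M(g,x)|\le C\norm{f-g}_{L^\infty(\R^d)}^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is contained in Lemma \ref{lem:depth}. For (ii), let $\delta=g(x)-f(x)\in[0,2m]$ and $0<s<r$. The point at depth $s$ below $(x,f(x))$ lies at depth $s+\delta$ below $(x,g(x))$. Hence $P_f(s)\le P_g(s+\delta)$ by Lemma \ref{lem:basic}(ii), and \eqref{eq:depth} gives
\[
a_fs\le a_g(s+\delta)+C(s+\delta)^{1+\gamma}\le a_gs+C(\delta+s^{1+\gamma}).
\]
Moreover, for every unit vector $e\in\R^d$,
\[
0\le(g-f)(x+se)\le\delta+s\,e\cdot\nabla(g-f)(x)+2ms^{1+\gamma}.
\]
So both $a_f-a_g$ and $|\nabla f(x)-\nabla g(x)|$ are at most $C(\delta/s+s^\gamma)$. By \eqref{eq:formula},
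\[
M(f,x)-M(g,x)=\big(1+|\nabla f(x)|^2\big)(a_f-a_g)+\big(|\nabla f(x)|^2-|\nabla g(x)|^2\big)a_g\le C\Big(\frac\delta s+s^\gamma\Big).
\]
Take $s=r\,(\delta/(4m))^{1/(1+\gamma)}$ if $\delta>0$, and let $s\to0$ if $\delta=0$.

For (iii), apply (ii) in $\K(x,r,3m)$ to the pair $f-\norm{f-g}_{L^\infty}\le g$ and use Lemma \ref{lem:basic}(iii). Then exchange $f$ and $g$.
\end{proof}

\section{Viscosity solutions and the proof of Theorem \ref{thm:main}}\label{sec:visc}

We assume $T<\infty$ until the last paragraph of this section.

\subsection{Definitions and first properties}
The two definitions below are those of \cite[Section 4.1]{STT24}.

\begin{definition}[Test functions]\label{def:test}
A function $\phi$ is a \emph{test function} at $z_0=(x_0,t_0)\in\R^d\times(0,T)$ if, for some $r>0$ and $I=(t_0-r,t_0+r)$,
\[
\phi\in C\big(I;\,C^{1,\gamma}(B_r(x_0))\cap C^{0,1}(\R^d)\big)\qquad\text{and}\qquad\partial_t\phi\in C(B_r(x_0)\times I).
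\]
It \emph{touches $u$ from above} (\emph{below}) at $z_0$ if $\phi(z_0)=u(z_0)$ and $\phi\ge u$ ($\phi\le u$) on a strip containing $z_0$. For $z=(x,t)\in B_r(x_0)\times I$ we write
\[
\cL\phi(z)=\partial_t\phi(x,t)-M(\phi(\cdot,t),x).
\]
\end{definition}

\begin{definition}[Viscosity solutions]\label{def:visc}
A bounded upper semicontinuous function $u$ on $Q$ is a \emph{subsolution} if $\cL\phi(z_0)\le0$ whenever a test function $\phi$ touches $u$ from above at a point $z_0\in\R^d\times(0,T)$. A bounded lower semicontinuous function $v$ on $Q$ is a \emph{supersolution} if $\cL\phi(z_0)\ge0$ whenever a test function $\phi$ touches $v$ from below at such a point. A \emph{viscosity solution} of \eqref{eq:Muskat} is a function $f$ that is both and satisfies $f(\cdot,0)=f_0$.
\end{definition}

Smooth functions of $t$ are test functions, and so are sums of test functions. So is every $\phi\in C^{1,1}_b(\R^{d+1})$: the map $t\mapsto\phi(\cdot,t)$ is continuous in the $C^1$ norm and bounded in the $C^{1,1}$ norm, hence continuous in the $C^{1,\gamma}$ norm. By Lemma \ref{lem:basic}(iii), $\cL$ commutes with translations of space-time and is unchanged when a constant is added to $\phi$. In particular, a subsolution $u$ gives $\cL\phi(z_0)\le0$ whenever $u-\phi$ attains its maximum over a strip at $z_0$, and similarly for supersolutions.

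\begin{lemma}\label{lem:test}
Let $\phi$ and $\psi$ be test functions at $z_0$, and let $\chi\in C^{1,1}_b(\R^{d+1})$.
\begin{enumerate}[(i)]
\item If $\phi$ touches $\psi$ from above at $z_0$, then $\cL\phi(z_0)\le\cL\psi(z_0)$.
\item The map $(z,\kappa)\mapsto\cL(\phi+\kappa\chi)(z)$ is continuous at $(z_0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the time derivatives agree at $z_0$, and Proposition \ref{prop:key}(ii) compares the nonlocal terms. In (ii) the time derivative is continuous, and the nonlocal term equals $M(g_{z,\kappa},x_0)$, where $g_{z,\kappa}=(\phi+\kappa\chi)(\cdot+x-x_0,t)$. For $(z,\kappa)$ near $(z_0,0)$ these functions lie in one class $\K(x_0,r/2,m)$. They converge uniformly to $\phi(\cdot,t_0)$ as $(z,\kappa)\to(z_0,0)$, so Proposition \ref{prop:key}(iii) applies.
\end{proof}

\subsection{The comparison principle}

\begin{proposition}[Comparison]\label{prop:comparison}
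Let $u$ be a subsolution and $v$ a supersolution. If $u(\cdot,0)\le f_0\le v(\cdot,0)$ for some $f_0\in BUC(\R^d)$, then $u\le v$ on $Q$.
\end{proposition}

The proof uses two lemmas. The first controls $u$ and $v$ for short times.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $f_0\in BUC(\R^d)$ and $\ep>0$. There are a constant $C_\ep$ and continuous functions $b_\ep^\pm$ on $Q$, with $|b_\ep^\pm(x,t)-f_0(x)|\le2\ep+C_\ep t$, such that
\begin{enumerate}[(i)]
\item $b_\ep^-$ is a subsolution and $b_\ep^-(\cdot,0)\le f_0$;
\item $u\le b_\ep^+$ for every subsolution $u$ with $u(\cdot,0)\le f_0$;
\item $v\ge b_\ep^-$ for every supersolution $v$ with $v(\cdot,0)\ge f_0$.
\end{enumerate}
\end{lemma}

The second provides the common test function. Note that $\phi$ does not depend on $U$.

\begin{lemma}[Interposition]\label{lem:LL}
Let $v:Q\to\R$ be bounded and let $\lambda>0$. There is $\phi\in C^{1,1}_b(\R^{d+1})$ with the following property. Suppose that $U:Q\to\R$ and that
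\[
U(z)-v(w)-\frac{|z-w|^2}{2\lambda}
\]
attains its maximum over $Q\times Q$ at $(\bar z,\bar w)$. Put $h=(\bar z-\bar w)/2$. Then $U-\phi(\cdot-h)$ attains its maximum over $Q$ at $\bar z$, and $v-\phi(\cdot+h)$ attains its minimum over $Q$ at $\bar w$.
\end{lemma}

We deduce the proposition first and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Suppose that $u>v$ somewhere. Then there are $\eta,\theta>0$ such that, for every $\lambda>0$, the function
\[
F(z,w)=u(z)-v(w)-\frac{\eta}{T-t}-\frac{|z-w|^2}{2\lambda}
\]
on $Q\times Q$ satisfies $\sup F>2\theta$.

\step{1} Choice of $\lambda$.

Let $A=\sup u-\inf v$ and $E=\{F\ge\theta\}$. On $E$ we have $|z-w|\le\sqrt{2A\lambda}$ and $t\le T-\eta/A$. At a point of $E$ with $t=0$ or $s=0$, Lemma \ref{lem:barrier} with $\ep=\theta/8$ gives
\[
\theta\le u(z)-v(w)\le|f_0(x)-f_0(y)|+\frac\theta2+C_\ep\sqrt{2A\lambda}.
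\]
This is impossible for small $\lambda$, because $f_0$ is uniformly continuous. Fix such a $\lambda$, with also $\sqrt{2A\lambda}<\eta/A$. Then $E$ is closed in $\R^{2d+2}$, and $t,s\in(0,T)$ on $E$. Let $\phi$ be the function that Lemma \ref{lem:LL} associates with $v$ and $\lambda$.

\step{2} Attaining the maximum.

Let $0<\delta<\min\{1,\theta\}$. Choose $z_0=(x_0,t_0)$ and $w_0$ with $\sigma:=F(z_0,w_0)>\sup F-\delta$. The set where $F(z,w)-\delta\beta(x-x_0)\ge\sigma$ is a nonempty closed subset of $E$. It is bounded, because $\beta(x-x_0)\le(\sup F-\sigma)/\delta<1$ on it. Therefore $F(z,w)-\delta\beta(x-x_0)$ attains its maximum over $Q\times Q$ at some $(\bar z,\bar w)\in E$. Write $\bar z=(\bar x,\bar t)$.

\step{3} The two viscosity inequalities.

Apply Lemma \ref{lem:LL} to $U=u-\eta/(T-t)-\delta\beta(x-x_0)$. Put $\bar\zeta=\bar z-h=\bar w+h$ and $p(x)=\phi((x,\bar t)-h)$. Testing $u$ at $\bar z$ with $\phi(\cdot-h)+\eta/(T-t)+\delta\beta(x-x_0)$ gives
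\[
\partial_t\phi(\bar\zeta)+\frac{\eta}{(T-\bar t)^2}\le M\big(p+\delta\beta(\cdot-x_0),\bar x\big).
\]
Testing $v$ at $\bar w$ with $\phi(\cdot+h)$ gives $\cL\phi(\bar\zeta)\ge0$, which by translation invariance reads
\[
\partial_t\phi(\bar\zeta)\ge M(p,\bar x).
\]
Both $p$ and $p+\delta\beta(\cdot-x_0)$ belong to $\K(\bar x,1,m)$, for some $m$ that depends only on $\phi$ and $d$. Subtracting and using Proposition \ref{prop:key}(iii), we obtain
\[
\frac{\eta}{T^2}\le M\big(p+\delta\beta(\cdot-x_0),\bar x\big)-M(p,\bar x)\le C\delta^\alpha,
\]
with $C$ independent of $\delta$. This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Mollify $f_0$ to obtain $g\in C^{1,1}_b(\R^d)$ with $|g-f_0|\le\ep$. Set
\[
C_\ep=\sup\big\{|M(g+\kappa\beta(\cdot-y),x)|:\ x,y\in\R^d,\ |\kappa|\le1\big\},\qquad b_\ep^\pm=g\pm(\ep+C_\ep t).
\]
The constant is finite by Proposition \ref{prop:key}(i). Since $\cL b_\ep^-\le0$, part (i) follows from Lemma \ref{lem:test}(i).

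If (ii) fails, then $F=u-b_\ep^+-\eta/(T-t)$ has a positive supremum for some $\eta>0$. Let $0<\delta<\min\{1,\sup F\}$. As in Step 2 above, there is $x_0$ such that $F-\delta\beta(x-x_0)$ attains a positive maximum over $Q$ at some point $(\bar x,\bar t)$. We have $\bar t>0$, because $F(\cdot,0)<0$. The subsolution property then gives
\[
C_\ep+\frac{\eta}{(T-\bar t)^2}\le M\big(g+\delta\beta(\cdot-x_0),\bar x\big)\le C_\ep,
\]
a contradiction. Part (iii) follows in the same way from $F=b_\ep^--v-\eta/(T-t)$, with $g-\delta\beta(\cdot-x_0)$ in place of $g+\delta\beta(\cdot-x_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LL}]
For $z,\zeta\in\R^{d+1}$, define
\[
V(z)=\min\Big\{\sup_Qv,\ \inf_{w\in Q}\Big(v(w)+\frac{|z-w|^2}{2\lambda}\Big)\Big\},\qquad
\phi(\zeta)=\sup_{z\in\R^{d+1}}\Big(V(z)-\frac{|z-\zeta|^2}{\lambda}\Big).
\]
Both functions take values in $[\inf v,\sup v]$. The function $\phi(\zeta)+|\zeta|^2/\lambda$ is a supremum of affine functions, so it is convex. Likewise $V(z)-|z|^2/(2\lambda)$ is an infimum of concave functions, so it is concave. Hence
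\[
\phi(\zeta)-\frac{|\zeta|^2}{\lambda}=\sup_z\Big[\Big(V(z)-\frac{|z|^2}{2\lambda}\Big)-\frac{|z-2\zeta|^2}{2\lambda}\Big]
\]
is concave, because the bracket is jointly concave in $(z,\zeta)$. Thus $-\frac2\lambda\mathrm{Id}\le D^2\phi\le\frac2\lambda\mathrm{Id}$ in the sense of distributions. Since $\phi$ is bounded, $\phi\in C^{1,1}_b(\R^{d+1})$.

Subtract a constant from $U$ so that the maximum in the statement is zero. Then $U\le V$ on $Q$. Together with $|z-w|^2\le2|z-\zeta|^2+2|w-\zeta|^2$, this yields
\[
U(z)-\frac{|z-\zeta|^2}{\lambda}\le\phi(\zeta)\le v(w)+\frac{|w-\zeta|^2}{\lambda}\qquad\text{for all } z,w\in Q,\ \zeta\in\R^{d+1}.
\]
The two outer expressions are equal when $z=\bar z$, $w=\bar w$ and $\zeta=\bar z-h=\bar w+h$. To conclude, take $\zeta=z-h$ in the first inequality and $\zeta=w+h$ in the second.
\end{proof}

\subsection{Existence}

\begin{proposition}[Perron's method]\label{prop:existence}
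For every $f_0\in BUC(\R^d)$, problem \eqref{eq:Muskat} has a viscosity solution.
\end{proposition}

\begin{proof}
Let $\cS$ be the set of subsolutions $u$ with $u(\cdot,0)\le f_0$, and let $f=\sup_{u\in\cS}u$. Lemma \ref{lem:barrier} gives $b_\ep^-\le f\le b_\ep^+$ for every $\ep>0$. Hence $f$ is bounded and
\begin{equation}\label{eq:initial}
f^*(\cdot,0)=f_*(\cdot,0)=f_0 .
\end{equation}
Below, $B$ is an open ball in $\R^{d+1}$ with center $z_0$ and radius $\rho$, and $c=\kappa\rho^2/(1+\rho^2)$. Thus $\kappa\beta(\cdot-z_0)\ge c$ outside $B$. We always take $\rho$ so small that $\overline B$ lies in the strip $S$ under consideration and $\phi$ is a test function at every point of $B$.

\step{1} $f^*$ is a subsolution.

Suppose that $\phi$ touches $f^*$ from above at $z_0$, on a strip $S$, and that $\cL\phi(z_0)>0$. By Lemma \ref{lem:test}(ii) there are $\kappa,\rho>0$ such that $\psi=\phi+\kappa\beta(\cdot-z_0)$ satisfies $\cL\psi>0$ in $B$. Every $u\in\cS$ satisfies $u-\psi\le-c$ on $S\setminus B$. Since $f^*(z_0)=\psi(z_0)$, some $u\in\cS$ satisfies $u-\psi>-c$ at a point of $B$. For this $u$, the maximum of $u-\psi$ over $S$ is attained in $B$. There $\cL\psi\le0$, a contradiction. By \eqref{eq:initial} it follows that $f^*\in\cS$, and so $f=f^*$.

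\step{2} $f_*$ is a supersolution.

Suppose that $\phi$ touches $f_*$ from below at $z_0$, on a strip $S$, and that $\cL\phi(z_0)<0$. By Lemma \ref{lem:test}(ii) there are $\kappa,\rho>0$ such that $\psi=\phi-\kappa\beta(\cdot-z_0)+c$ satisfies $\cL\psi<0$ in $B$. On $S\setminus B$ we have $\psi\le\phi\le f$. Define
\[
u=\max\{f,\psi\}\ \text{ on } S,\qquad u=f\ \text{ on } Q\setminus S .
\]
Then $u=f$ outside $B$, and $u$ is bounded and upper semicontinuous. Let a test function $\chi$ touch $u$ from above at $z_1$. If $u(z_1)=f(z_1)$, then $\chi$ touches $f$ from above, and $\cL\chi(z_1)\le0$ by Step 1. Otherwise $z_1\in B$ and $\chi$ touches $\psi$ from above, so $\cL\chi(z_1)\le\cL\psi(z_1)<0$ by Lemma \ref{lem:test}(i). Thus $u\in\cS$, which forces $\psi\le f$ on $S$. As $\psi$ is continuous, $\psi(z_0)\le f_*(z_0)$. This contradicts $\psi(z_0)=f_*(z_0)+c$.

\step{3} Conclusion.

By \eqref{eq:initial} and Proposition \ref{prop:comparison}, $f^*\le f_*$. Hence $f=f^*=f_*$ is continuous on $Q$ and solves \eqref{eq:Muskat}.
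\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $T<\infty$, existence is Proposition \ref{prop:existence} and uniqueness follows from Proposition \ref{prop:comparison}. Let $\omega$ be a modulus of continuity of $f_0$, and let $y\in\R^d$. By Lemma \ref{lem:basic}(iii), $f(x+y,t)-\omega(|y|)$ is a subsolution, and at $t=0$ it is at most $f_0$. Proposition \ref{prop:comparison} gives
\[
f(x+y,t)-f(x,t)\le\omega(|y|)\qquad\text{for all }(x,t)\in Q .
\]
Since $x$ and $y$ are arbitrary, $f(\cdot,t)$ has the modulus $\omega$.

Finally, $M$ vanishes on constants, so constants are solutions by Lemma \ref{lem:test}(i). Comparison then gives $\inf f_0\le f\le\sup f_0$. By uniqueness, the solutions on finite time intervals agree where they overlap. They therefore define the unique bounded solution for $T=\infty$.
\qed

\section{Further discussion}\label{sec:discussion}

\subsection{What is used about the operator}
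On a finite time interval, Section \ref{sec:visc} uses only the invariances in Lemma \ref{lem:basic}(iii) and the estimates in Proposition \ref{prop:key}. The argument therefore applies to any operator with these properties, and the power $\delta^\alpha$ could be replaced by any modulus of continuity. One example is the Hele-Shaw operator $H=M+1$ of \cite{STT24}.

\subsection{Pointwise evaluation}
In \cite[Section 5.4]{STT24} it is left open whether the arguments of that paper and of \cite{CGS19,DGN23a,DGN23b} can be completed without evaluating the operator at points of merely punctual regularity. The proof above shows that Theorem \ref{thm:main} does not depend on that property, since $M(f,x)$ is only ever used when $f$ is $C^{1,\gamma}$ in a neighborhood of $x$. The pointwise evaluation, Lipschitz and splitting properties established in \cite{STT24} are of independent interest, and we do not reprove them.

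\appendix

\section{Classical facts about harmonic functions}

\begin{proposition}[Maximum principle]\label{prop:max}
Let $f\in C^{0,1}(\R^d)$, and let $U\in C(\overline D_f)$ be subharmonic in $D_f$ and bounded above. If $U\le0$ on $\Gamma_f$, then $U\le0$ in $D_f$.
\end{proposition}

\begin{proof}
Fix $\Lambda>\sup f$ and let $q=\sum_{j=1}^d\operatorname{Re}\sqrt{\Lambda-x_{d+1}+ix_j}$, with the principal branch of the root. This function is positive and harmonic in $\{x_{d+1}<\Lambda\}$. It tends to infinity at infinity, because $\operatorname{Re}\sqrt\zeta\ge\sqrt{|\zeta|/2}$ when $\operatorname{Re}\zeta>0$. For $\ep>0$ and all large $R$, the usual maximum principle on $D_f\cap B_R$ gives $U\le\ep q$. Let $R\to\infty$ and then $\ep\to0$.
\end{proof}

In particular, \eqref{eq:Phi} has at most one bounded solution. The classical Perron method produces one, because every point of a Lipschitz graph satisfies an exterior cone condition and so admits a barrier \cite[Section 2.8 and Problem 2.12]{GT01}.

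\begin{proposition}[Boundary $C^{1,\gamma}$ estimate]\label{prop:schauder}
Let $f\in\K(x,r,m)$, and let $U\in C(\overline D_f)$ be nonnegative, harmonic in $D_f$, and zero on $\Gamma_f$. Then $\widetilde U(y,s)=U(y,f(y)-s)$ satisfies
\[
\norm{\widetilde U}_{C^{1,\gamma}(B_{r/2}(x)\times[0,1])}\le C(d,\gamma,r,m)\sup_{B_r(x)\times[0,2]}\widetilde U .
\]
\end{proposition}

This is the local boundary Schauder estimate \cite[Corollary 8.36]{GT01}, applied to
\[
\operatorname{div}(\mathsf A\nabla\widetilde U)=0\ \text{ in } B_r(x)\times(0,2),\qquad
\mathsf A=\begin{pmatrix}\mathrm{Id}&\nabla f\\ (\nabla f)^{T}&1+|\nabla f|^2\end{pmatrix}.
\]
The ellipticity constants and the $C^\gamma$ norm of $\mathsf A$ are controlled by $m$. Caccioppoli's inequality for $(\widetilde U-\ep)^+$, with $\ep\to0$, shows that $\widetilde U$ is locally in $H^1$ up to $\{s=0\}$ and has zero trace there, as that result requires.

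\begin{thebibliography}{DGN23b}

\bibitem[AK23]{AK23} T. Alazard and H. Koch, \emph{The Hele-Shaw semi-flow}, arXiv:2312.13678.

\bibitem[AMS20]{AMS20} T. Alazard, N. Meunier and D. Smets, \emph{Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation}, Comm. Math. Phys. 377 (2020), 1421--1459.

\bibitem[Ber10]{Ber10} P. Bernard, \emph{Lasry--Lions regularization and a lemma of Ilmanen}, Rend. Semin. Mat. Univ. Padova 124 (2010), 221--229.

\bibitem[CEL84]{CEL84} M. G. Crandall, L. C. Evans and P.-L. Lions, \emph{Some properties of viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 282 (1984), 487--502.

\bibitem[CGS19]{CGS19} H. A. Chang-Lara, N. Guillen and R. W. Schwab, \emph{Some free boundary problems recast as nonlocal parabolic equations}, Nonlinear Anal. 189 (2019); arXiv:1807.02714.

\bibitem[CIL92]{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

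\bibitem[CL07]{CL07} P. Cardaliaguet and O. Ley, \emph{Some flows in shape optimization}, Arch. Ration. Mech. Anal. 183 (2007), 21--58.

\bibitem[CR06]{CR06} P. Cardaliaguet and E. Rouy, \emph{Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids}, SIAM J. Math. Anal. 38 (2006), 143--165.

\bibitem[DGN23a]{DGN23a} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. 76 (2023); arXiv:2103.02656.

\bibitem[DGN23b]{DGN23b} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem in 3D}, arXiv:2308.14230.

\bibitem[FZ10]{FZ10} A. Fathi and M. Zavidovique, \emph{Ilmanen's lemma on insertion of $C^{1,1}$ functions}, Rend. Semin. Mat. Univ. Padova 124 (2010), 203--219.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

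\bibitem[Ilm93]{Ilm93} T. Ilmanen, \emph{The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 193--204.

\bibitem[Ish87]{Ish87} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem[Kim03]{Kim03} I. C. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. 168 (2003), 299--328.

\bibitem[LL86]{LL86} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem[NP20]{NP20} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020), 35--100.

\bibitem[Sil11]{Sil11} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

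\bibitem[STT24]{STT24} R. Schwab, S. Tu and O. Turanova, \emph{Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions}, arXiv:2404.10972. Section numbers refer to the arXiv version.

\bibitem[STT26]{STT26} R. Schwab, S. N. T. Tu and O. Turanova, \emph{Viscosity solutions for integro-differential equations with gradient and source terms}, arXiv:2611.34533.

\bibitem[TZ26]{TZ26} O. Turanova and Y. P. Zhang, \emph{Well-posedness of a Hele-Shaw problem in general dimensions}, arXiv:2607.20395.

\end{thebibliography}

\end{document}
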